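\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\be}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Products of Module Categories:\\ Centers, Blocks, and the Sandwich Formula}
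\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a non-degenerate braided fusion category $\B$, Chinburg and Nikshych showed
that multiplication in each localization stratum of the Grothendieck ring of
$\B$-module categories is given by a sandwich formula. We give a short proof of
their theorem in full generality. It rests on an elementary fact about algebras
$R$ and $S$ in $\B$: the morphisms between the $(R\ot S)$-bimodules
$R\ot X\ot S$ depend only on the right center of $R$ and the left center of $S$.
No convolution of Lagrangian algebras is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a non-degenerate braided fusion category $\B$, and let $K^{\mathrm{mod}}(\B)$
be the Grothendieck ring of its finite semisimple module categories, with product
\[
[\M][\N]=[\M\bt_\B\N].
\]
By \cite{DMNO,DNO}, its basis elements are labeled by \emph{residual data}
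$(A,B,\phi)$. Here the \emph{endpoints} $A,B$ are connected \'etale algebras, and
$\phi:\B_A^\loc\to\B_B^\loc$ is a braided equivalence between their categories of
local modules.

Chinburg and Nikshych \cite{CN} filter $K^{\mathrm{mod}}(\B)$ according to the
localization $\C\simeq\B_A^\loc$ and call the subquotients \emph{strata}. The
stratum of $\C$ is spanned by classes $x_{ij}(g)$, where $i,j$ index the endpoints
and $g\in G=\Aut^{\mathrm{br}}(\C)$. Their main theorem
\cite[Subsection~3.3]{CN} is the formula
\[
x_{ik}(g)\,x_{\ell j}(h)=x_{ij}(h\,\Theta_{k\ell}\,g),
\]
in which $\Theta_{k\ell}\in\mathbb Z_{\geq0}[G]$ is read off from the single
product $\B_{A_k}\bt_\B\B_{A_\ell}$.

The proof in \cite{CN} first computes the full center of $\M\bt_\B\N$ as an
algebra. For this it attaches a braided lax monoidal endofunctor to each module
category, proves a Beck--Chevalley isomorphism to show that these endofunctors
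compose, identifies their kernels with full centers, and matches composition with a
convolution of algebras. The convolution is then localized at its outer endpoints
and transported along the residual equivalences.

Our proof bypasses this computation. Write $\M=\B_R$ and $\N=\B_S$ for algebras
$R,S$ in $\B$, so that $\M\bt_\B\N=\B_{R\ot S}$. The two inner endpoints are the
right center $A\subset R$ and the left center $B\subset S$. Just as for ordinary
algebras, one has
\[
\Hom_{R\ot S\,|\,R\ot S}(R\ot X\ot S,\;R\ot Y\ot S)\cong\Hom_\B(X,\;A\ot Y\ot B)
\]
(Lemma~\ref{lem:hom}). The right-hand side is unchanged when $(R,S)$ is replaced by
$(A,B)$. Hence the bimodules $R\ot X\ot S$ generate the same tensor category as the
bimodules $A\ot X\ot B$ (Proposition~\ref{prop:middle}). This category detects the
summands of the product, which of them stay in the stratum, and their residual
equivalences. The formula follows (Theorem~\ref{thm:main}).

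Section~\ref{sec:algebras} expresses residual data in terms of bimodules, and
Section~\ref{sec:strata} proves the theorem. Besides basic facts on algebras and
their modules, we use only the classification from \cite{DMNO,DNO} that is needed
to state the theorem. From \cite{CN} we take only definitions. In particular, we
neither use nor reprove the convolution formula for full centers.

\section{Algebras, centers, and residual data}
\label{sec:algebras}

We work over an algebraically closed field of characteristic zero and use the
terminology of \cite{EGNO}. No pivotal structure is assumed. We suppress
associators, abbreviate $X\ot Y$ to $XY$ for objects of $\B$, and write $m$ for
the multiplication of any algebra. The braiding of $\B$ is $c$, and that of
$\B^\rev$ is
\[
\sigma_{X,Y}:=c_{Y,X}^{-1}:XY\longrightarrow YX.
\]

\subsection{Tensor products of algebras and their centers}

Every $\B$-module category is equivalent to the category $\B_R$ of right modules
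over a separable algebra $R$. Its module endofunctors form the multifusion category
$\D_R$ of $R$-bimodules, with tensor product $\ot_R$. The simple summands $R_e$ of
the unit object of $\D_R$ are the \emph{blocks} of $R$. They are algebras, and
$\B_R=\bigoplus_e\B_{R_e}$ is the decomposition into indecomposable module
categories. We call $R$ \emph{indecomposable} if it has one block. The letters $R$
and $S$ will always denote separable algebras.

The object $RS$ is a separable algebra with multiplication
$(m\ot m)(\id_R\ot\sigma_{S,R}\ot\id_S)$. Using $\sigma$ in the same way for
bimodules gives the \emph{external product}, a tensor functor
\[
\D_R\bt\D_S\longrightarrow\D_{RS},\qquad M\bt N\longmapsto MN.
\]
It is associative. Since $\D_\be=\B$, a special case is the tensor functor
\[
\alpha_R:\B\bt\B^\rev\longrightarrow\D_R,\qquad X\bt Y\longmapsto XRY.
\]
This is the action of $\Z(\B)\simeq\B\bt\B^\rev$ on $\B_R$. Its restrictions
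$\alpha_R^+(X)=XR$ and $\alpha_R^-(Y)=RY$ are the $\alpha$-induction functors. All
three functors are central: the half-braidings of $XR$ and $RY$ with a bimodule $N$
are given by $c_{X,N}$ and $\sigma_{Y,N}$.

As in \cite{CN}, the right action of $\B$ on $\B_R$ is the one given by
$\alpha_R^-$. The category $\B_R\bt_\B\B_S$ consists of right $S$-modules in
$\B_R$, which are the same as right $RS$-modules. Thus
\begin{equation}
\label{eq:product}
\B_R\bt_\B\B_S\simeq\B_{RS};
\end{equation}
see \cite[Subsection~3.2]{DN}, with $\sigma$ in place of $c$.

The \emph{right center} $C_r(R)$ is the largest subobject $C\subset R$ such that
$m-m\sigma_{R,R}$ vanishes on $C\ot R$. The \emph{left center} $C_l(R)$ is the
largest $C$ such that it vanishes on $R\ot C$. Both are commutative subalgebras
\cite{VZ,FFRS}. By these definitions and associativity, the multiplications
\begin{equation}
\label{eq:augmentations}
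\alpha_R^+(C_l(R))=C_l(R)\,R\longrightarrow R,
\qquad
\alpha_R^-(C_r(R))=R\,C_r(R)\longrightarrow R
\end{equation}
are morphisms of algebras in $\D_R$.

\begin{lemma}
\label{lem:hom}
Put $A=C_r(R)$ and $B=C_l(S)$, and let $X,Y\in\B$. The map
\begin{equation}
\label{eq:hom}
\begin{aligned}
\Hom_\B(X,AYB)&\longrightarrow\Hom_{\D_{RS}}(RXS,RYS),\\
u&\longmapsto f_u:=(m\ot\id_Y\ot m)(\id_R\ot u\ot\id_S),
\end{aligned}
\end{equation}
is bijective.
\end{lemma}

\begin{proof}
Both factors of $f_u$ are external products of bimodule morphisms, so $f_u$ is a
morphism in $\D_{RS}$. We recover $u$ as $f_u\iota$, where $\iota:X\to RXS$ inserts
the two units.

Let $f:RXS\to RYS$ be any morphism in $\D_{RS}$, and put $u=f\iota$. Since $f$ is
left $R$-linear and right $S$-linear, it is given by the formula for $f_u$. It
remains to show that $u$ factors through $AYB\subset RYS$.

For an $R$-bimodule $N$ with left action $\lambda$ and right action $\rho$, consider
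the commutator
\[
\kappa_N:=\rho-\lambda\,\sigma_{N,R}:NR\longrightarrow N.
\]
It is natural in $N$. For $W\in\B$, the hexagon identity gives
\[
\kappa_{RW}=(\kappa_R\ot\id_W)(\id_R\ot\sigma_{W,R}).
\]
The unit of $R$ lies in $C_r(R)$, so $\kappa_{RXS}(\iota\ot\id_R)=0$. Composing
with $f$ gives $\kappa_{RW}(u\ot\id_R)=0$ for $W=YS$. By rigidity, this is
equivalent to
\[
(\id_R\ot\sigma_{W,R^*}^{-1})\,(d\ot\id_W)\,u=0,
\]
where $d:R\to RR^*$ is the mate of $\kappa_R$. We have $\ker d=A$ by the definition
of the right center, and $\ot$ is exact. Hence $u$ factors through $AYS$.

The same argument with the order of the tensor factors reversed, applied to the two
actions of $S$, shows that $u$ factors through $RYB$. Finally,
$AYS\cap RYB=AYB$, since $A\subset R$ and $B\subset S$ are direct summands in $\B$.
\end{proof}

\subsection{Induction of local modules}
\label{sub:induction}

We recall base change for a central functor $F:\E\to\D$ from a braided fusion
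category to a multifusion category. Let $A\in\E$ be a connected \'etale algebra, and
let $\epsilon:F(A)\to\be$ be an algebra morphism. Put
\[
F_A:\E_A\longrightarrow\D,\qquad F_A(X):=F(X)\ot_{F(A)}\be .
\]
As in \cite[Subsection~3.3]{DMNO}, the left action of $A$ on $Y\in\E_A$ is defined
using $c_{Y,A}^{-1}$. The half-braiding of $F(Y)$ is natural with respect to
$\epsilon$, so $F(A)$ acts on $F_A(Y)$ from the left through $\epsilon$. Therefore
\[
F_A(X\ot_AY)=F(X)\ot_{F(A)}F_A(Y)=F_A(X)\ot F_A(Y).
\]
Thus $F_A$ is a tensor functor, and it inherits its tensor structure from $F$
through the epimorphisms $F(X)\to F_A(X)$. Its composite with the free module
functor $\E\to\E_A$ is $F$. We need two properties of this construction.

\begin{itemize}
\item[(F1)] If $J:\D\to\D'$ is a tensor functor, then the tensor functor
$J\circ F_A$ is determined up to isomorphism by the pair $(JF,J\epsilon)$.
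Indeed, $J$ is exact, so $JF_A(X)=JF(X)\ot_{JF(A)}\be$, with the tensor structure
inherited from $JF$.

\item[(F2)] Suppose that $\D$ is fusion. The value $L(F)$ at $\be$ of the right
adjoint of $F$ is a connected \'etale algebra, and the functor $F_{L(F)}$ formed
using the counit is fully faithful \cite[Lemma~3.5]{DMNO}. Indeed, on free modules
this functor is the bijection $\Hom(X,Y\ot L(F))\cong\Hom(FX,FY)$ given by rigidity
and adjunction, and every module is a summand of a free one.
\end{itemize}

Suppose now that $A$ and $B$ are connected \'etale algebras in $\B$, equipped with
algebra morphisms $A\to C_l(R)$ and $B\to C_r(R)$. Applying base change to
$\alpha_R^\pm$ and the morphisms \eqref{eq:augmentations}, and restricting to local
modules, we obtain tensor functors
\[
\begin{aligned}
\beta_R^+&:\B_A^\loc\longrightarrow\D_R,&\qquad X&\longmapsto X\ot_AR,\\
\beta_R^-&:\B_B^\loc\longrightarrow\D_R,&\qquad Y&\longmapsto R\ot_BY.
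\end{aligned}
\]
For each block $R_e$ we get algebra morphisms $A\to C_l(R_e)$ and $B\to C_r(R_e)$.
They are injective, because a connected \'etale algebra is simple as a module over
itself. The functors $\beta_R^\pm$ are the direct sums of the functors
$\beta_{R_e}^\pm=R_e\ot_R\beta_R^\pm$.

\subsection{Residual data in terms of induction}
\label{sub:residual}

The \emph{full center} of an indecomposable module category $\B_R$ is the algebra
$L(\alpha_R)$. Residual data are defined by the following two results.

First, the full center gives a bijection between equivalence classes of
indecomposable $\B$-module categories and isomorphism classes of Lagrangian algebras
in $\B\bt\B^\rev$ \cite[Proposition~4.8]{DMNO}.

Second, let $L$ be such a Lagrangian algebra. By \cite[Section~3.2]{DNO}, its
endpoints $A=L\cap(\B\bt\be)$ and $B=L\cap(\be\bt\B^\rev)$ are connected \'etale
algebras, and there is a braided equivalence $\phi:\B_A^\loc\to\B_B^\loc$ with the
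following property. As an algebra in
\[
\E:=(\B\bt\B^\rev)_{A\bt B}^\loc=\B_A^\loc\bt(\B_B^\loc)^\rev,
\]
$L$ is isomorphic to the graph algebra $\bigoplus_XX^*\bt\phi(X)$, that is, to
$L(P)$ for the central functor
\begin{equation}
\label{eq:P}
P:\E\longrightarrow\B_B^\loc,\qquad X\bt Y\longmapsto\phi(X)\ot_BY.
\end{equation}
Every triple $(A,B,\phi)$ occurs. One calls $\phi$ the \emph{residual equivalence}.

Take $Y=\be$ in Lemma~\ref{lem:hom}, and take one of the two algebras there to be
$\be$. For indecomposable $R$ this gives
\begin{equation}
\label{eq:endpoints}
L(\alpha_R^+)=C_l(R),\qquad L(\alpha_R^-)=C_r(R),
\end{equation}
with counits \eqref{eq:augmentations}. Thus the endpoints of $\B_R$ are the two
centers of $R$.

\begin{lemma}
\label{lem:residual}
Let $R$ be indecomposable, and form $\beta_R^\pm$ using connected \'etale
subalgebras $A\subset C_l(R)$ and $B\subset C_r(R)$.
\begin{enumerate}
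\item[\textup{(a)}] The functor $\beta_R^+$ is fully faithful if and only if
$A=C_l(R)$. The functor $\beta_R^-$ is fully faithful if and only if $B=C_r(R)$.
\item[\textup{(b)}] If both equalities hold, the residual equivalence of $\B_R$ is,
up to isomorphism, the unique tensor functor $\phi$ such that
$\beta_R^+\cong\beta_R^-\circ\phi$ as tensor functors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $A=C_l(R)$, then $\beta_R^+$ is fully faithful by (F2) and
\eqref{eq:endpoints}. For the converse, note that the commutative algebra $C_l(R)$
is a local $A$-module, and write it as $A\oplus Y$. Since $C_l(R)$ is connected, $Y$
has no summand isomorphic to $A$, so $\Hom_A(Y,A)=0$. If $\beta_R^+$ is full, the
multiplication $Y\ot_AR\to R=\beta_R^+(A)$ must therefore vanish, and so $Y=0$. The
proof for $\beta_R^-$ is the same.

(b) Put $L=L(\alpha_R)$, and let $Q=-\ot_{A\bt B}L$ be the free module functor from
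$\E$ to $\E_L\subset(\B\bt\B^\rev)_L$. By (F2), the functor $P$ of \eqref{eq:P} is
the composite of $Q$ with a fully faithful tensor functor. Hence the evident
isomorphism $P(X\bt\be)\cong P(\be\bt\phi X)$ of tensor functors of $X$ comes from
an isomorphism of tensor functors
\[
Q(X\bt\be)\cong Q(\be\bt\phi X).
\]
Apply the base change $(\alpha_R)_L$. By associativity of relative tensor products,
$(\alpha_R)_L\circ Q$ is the base change $X\bt Y\mapsto X\ot_AR\ot_BY$ of $\alpha_R$
along $A\bt B$. We obtain $\beta_R^+\cong\beta_R^-\phi$. Uniqueness holds because
$\beta_R^-$ is fully faithful.
\end{proof}

\begin{remark}
Lemma~\ref{lem:residual} is known in substance. The common image of the two
inductions is the ambichiral system of B\"ockenhauer--Evans--Kawahigashi
\cite{BEK}. In the ribbon setting, the equivalence between local modules over the
two centers is \cite[Theorem~5.20]{FFRS}. For $A=B=\be$, part~(b) is the usual
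definition of the autoequivalence attached to an invertible module category
\cite{ENO,DN}; see \cite{VZ} for the corresponding Azumaya algebras. We gave the
proof in order to match this description with the definition by full centers.
\end{remark}

\section{Multiplication in a localization stratum}
\label{sec:strata}

In this section $R$ and $S$ are indecomposable.

\subsection{The outer endpoints and the transition matrix}
\label{sub:outer}

Apply the tensor functor $N\mapsto NS$ to the multiplication $C_l(R)R\to R$. The
result is a morphism in $\D_{RS}$, so by Lemma~\ref{lem:hom} the inclusion $R\to RS$
sends $C_l(R)$ into $C_l(RS)$. Likewise $S\to RS$ sends $C_r(S)$ into $C_r(RS)$. We
always form $\beta_{RS}^\pm$ using these two maps, and we form $\beta_R^\pm$ and
$\beta_S^\pm$ using the entire centers of $R$ and $S$. By (F1),
\begin{equation}
\label{eq:outer}
\beta_{RS}^+(X)\cong\beta_R^+(X)\,S,\qquad
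\beta_{RS}^-(Y)\cong R\,\beta_S^-(Y)
\end{equation}
as tensor functors. Each block $U$ of $RS$ comes with embeddings
\begin{equation}
\label{eq:embeddings}
C_l(R)\hookrightarrow C_l(U),\qquad C_r(S)\hookrightarrow C_r(U).
\end{equation}
We say that $U$ is \emph{retained} if both are isomorphisms.

We now recall the definitions of \cite{CN}. The \emph{localization} of a module
category with residual data $(A,B,\phi)$ is the braided equivalence class of
$\B_A^\loc\simeq\B_B^\loc$. Write $\C\leq\C'$ if $\C'$ is equivalent to the category
of local modules over a connected \'etale algebra in $\C$. An inclusion
$A\subset A'$ of connected \'etale algebras gives $\B_A^\loc\leq\B_{A'}^\loc$
\cite[Subsection~3.6]{DMNO}. This inequality is strict unless $A=A'$, because
$\FPdim(\B_A^\loc)=\FPdim(\B)/\FPdim(A)^2$ \cite[Corollary~3.32]{DMNO}.

Fix a localization $\C$. By \eqref{eq:product} and \eqref{eq:embeddings}, the basis
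elements with localization $\geq\C$ span an ideal of $K^{\mathrm{mod}}(\B)$, and so
do those with localization $>\C$. The quotient of the first ideal by the second is
the \emph{stratum ring} $\mathcal S_\C(\B)$. If $\B_R$ and $\B_S$ have localization
$\C$, then
\begin{equation}
\label{eq:stratumproduct}
[\B_R][\B_S]=\sum_{U\text{ a retained block of }RS}[\B_U]
\qquad\text{in }\mathcal S_\C(\B).
\end{equation}

Let $A_i$, $i\in I$, represent the connected \'etale algebras with localization
$\C$, and fix braided equivalences $\eta_i:\B_{A_i}^\loc\to\C$. Let
$G=\Aut^{\mathrm{br}}(\C)$ be the group of isomorphism classes of braided
autoequivalences of $\C$. Let $H_i\leq G$ be the subgroup induced, through $\eta_i$,
by the algebra automorphisms of $A_i$. For $g\in G$, denote by $x_{ij}(g)$ the class
of the module category with residual data $(A_i,A_j,\eta_j^{-1}g\eta_i)$. Twisting
by automorphisms of the endpoints does not change the underlying Lagrangian algebra,
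so $x_{ij}(g)$ depends only on $H_jgH_i$. Extend $x_{ij}$ linearly to
$\mathbb Z[G]$.

For $k,\ell\in I$, the category $\B_{A_k}\bt_\B\B_{A_\ell}$ is represented by the
algebra $T=A_kA_\ell$. Its summands with localization $\C$ correspond to the
retained blocks $T_e$ of $T$. The embeddings \eqref{eq:embeddings} identify the
endpoints of such a block with $A_k$ and $A_\ell$. Let
$\psi_e:\B_{A_k}^\loc\to\B_{A_\ell}^\loc$ be its residual equivalence. The
\emph{transition matrix} of \cite{CN} has entries
\begin{equation}
\label{eq:theta}
\Theta_{k\ell}:=\sum_{T_e\text{ retained}}\eta_\ell\,\psi_e\,\eta_k^{-1}
\in\mathbb Z_{\geq0}[G].
\end{equation}

\subsection{The inner endpoints and the middle subcategory}

Put $A=C_r(R)$, $B=C_l(S)$, and $T=AB$. Let $\W\subset\D_T$ be the full tensor
subcategory consisting of the direct summands of the bimodules $AXB$, $X\in\B$.

For a local $A$-module $X$ we have $X\ot_AA=X=A\ot_AX$ as bimodules. In other words,
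$\beta_A^+$ and $\beta_A^-$ are both the standard tensor embedding
$\B_A^\loc\subset\D_A$. The same holds for $B$. So \eqref{eq:outer}, applied to the
pair $(A,B)$, can be written as
\begin{equation}
\label{eq:inner}
\beta_T^+(X)\cong\beta_A^-(X)\,B,\qquad
\beta_T^-(Y)\cong A\,\beta_B^+(Y).
\end{equation}
These bimodules are quotients of $AXB$ and $AYB$. Hence $\beta_T^\pm$ take values in
$\W$.

\begin{proposition}
\label{prop:middle}
There is a fully faithful tensor functor $E:\W\to\D_{RS}$ such that
\[
E\beta_T^+(X)\cong\beta_R^-(X)\,S,\qquad
E\beta_T^-(Y)\cong R\,\beta_S^+(Y)
\]
as tensor functors of $X\in\B_A^\loc$ and $Y\in\B_B^\loc$.
\end{proposition}

\begin{proof}
Since $A$ and $B$ are commutative, $C_r(A)=A$ and $C_l(B)=B$. Apply
Lemma~\ref{lem:hom} to $(R,S)$ and to $(A,B)$. In both cases the morphisms are
parameterized by $u\in\Hom_\B(X,AYB)$, and the morphism $f_u$ for $(R,S)$ restricts
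on $AXB\subset RXS$ to the morphism $f_u$ for $(A,B)$. Thus restriction is a
bijection
\begin{equation}
\label{eq:restriction}
\Hom_{\D_{RS}}(RXS,RYS)\xrightarrow{\ \sim\ }\Hom_{\D_T}(AXB,AYB).
\end{equation}

Restriction preserves identities and composition. It also preserves tensor products.
Indeed, the identification $(RXS)\ot_{RS}(RX'S)=RXX'S$ is induced by an epimorphism
\[
\pi:(RXS)(RX'S)\longrightarrow RXX'S
\]
built from braidings and multiplications, and $f\ot_{RS}f'$ is determined by the
equation $(f\ot_{RS}f')\pi=\pi(f\ot f')$. Since $A$ and $B$ are subalgebras, $\pi$
restricts to the corresponding epimorphism for $(A,B)$.

The inverse of \eqref{eq:restriction}, extended to direct summands, is therefore a
fully faithful tensor functor $E:\W\to\D_{RS}$. It carries the tensor functor
$X\mapsto AXB$ to $X\mapsto RXS$. It carries $m\ot\id_B:AAB\to AB$ to
$m\ot\id_S:RAS\to RS$, because the former is the restriction of the latter. By (F1),
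it carries $\beta_A^-(X)B$ to $\beta_R^-(X)S$. Together with \eqref{eq:inner}, this
gives the first isomorphism. The second follows in the same way from
$\id_A\ot m:ABB\to AB$ and $\id_R\ot m:RBS\to RS$.
\end{proof}

\subsection{The sandwich formula}

\begin{theorem}[Chinburg--Nikshych]
\label{thm:main}
Let $i,j,k,\ell\in I$ and $g,h\in G$. In the stratum ring $\mathcal S_\C(\B)$ one has
\[
x_{ik}(g)\,x_{\ell j}(h)=x_{ij}(h\,\Theta_{k\ell}\,g).
\]
Moreover, $x_{ij}(h\Theta_{k\ell}g)$ is determined by the double cosets $H_kgH_i$
and $H_jhH_\ell$.
\end{theorem}

\begin{proof}
Put $\gamma=\eta_k^{-1}g\eta_i$ and $\delta=\eta_j^{-1}h\eta_\ell$. Choose $R$ and
$S$ such that $\B_R$ and $\B_S$ have residual data $(A_i,A_k,\gamma)$ and
$(A_\ell,A_j,\delta)$, and identify the endpoints with the centers of $R$ and $S$.
Then $T=A_kA_\ell$. Lemma~\ref{lem:residual}(b) gives
$\beta_R^+\cong\beta_R^-\gamma$ and $\beta_S^+\cong\beta_S^-\delta$. Combining this
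with \eqref{eq:outer} and Proposition~\ref{prop:middle}, we get isomorphisms of
tensor functors
\[
\begin{aligned}
\beta_{RS}^+(X)&\cong\beta_R^+(X)\,S\cong\beta_R^-(\gamma X)\,S
 \cong E\beta_T^+(\gamma X),\\
\beta_{RS}^-(\delta Y)&\cong R\,\beta_S^-(\delta Y)\cong R\,\beta_S^+(Y)
 \cong E\beta_T^-(Y).
\end{aligned}
\]

Blocks are the simple summands of the unit object, and $E$ is a fully faithful
tensor functor. Hence $T_e\mapsto U_e:=E(T_e)$ is a bijection from the blocks of $T$
to the blocks of $RS$. Tensoring the isomorphisms above with $U_e$ gives
\begin{equation}
\label{eq:blocks}
\beta_{U_e}^+\cong E\,\beta_{T_e}^+\,\gamma,\qquad
\beta_{U_e}^-\,\delta\cong E\,\beta_{T_e}^-.
\end{equation}
In particular, $\beta_{U_e}^\pm$ is fully faithful exactly when $\beta_{T_e}^\pm$ is.
By Lemma~\ref{lem:residual}(a), $U_e$ is retained exactly when $T_e$ is. In that
case \eqref{eq:blocks} and Lemma~\ref{lem:residual}(b) for $T_e$ give
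\[
\beta_{U_e}^+\cong E\,\beta_{T_e}^+\,\gamma
\cong E\,\beta_{T_e}^-\,\psi_e\gamma
\cong\beta_{U_e}^-\,\delta\psi_e\gamma .
\]
By Lemma~\ref{lem:residual}(b) for $U_e$, the residual data of $\B_{U_e}$ are
$(A_i,A_j,\delta\psi_e\gamma)$. This means that
\[
[\B_{U_e}]=x_{ij}\bigl(h\,\eta_\ell\psi_e\eta_k^{-1}\,g\bigr).
\]
Summing over the retained blocks and using \eqref{eq:stratumproduct} and
\eqref{eq:theta} proves the formula. The last assertion follows because the
left-hand side of the formula depends only on the two double cosets.
\end{proof}

The count of summands and the Gram matrix description of the maximal stratum in
\cite{CN} follow at once.

\begin{corollary}
The algebra $A_kA_\ell$ has $\dim\Hom_\B(A_k,A_\ell)$ blocks. If
$\C=\mathrm{Vec}$, so that the $A_i$ are the Lagrangian algebras in $\B$, then
\[
x_{ik}(1)\,x_{\ell j}(1)=\dim\Hom_\B(A_k,A_\ell)\;x_{ij}(1).
\]
\end{corollary}

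\begin{proof}
The number of blocks of $T=A_kA_\ell$ is $\dim\End_{\D_T}(T)$. By
Lemma~\ref{lem:hom}, this equals $\dim\Hom_\B(\be,A_kA_\ell)$, and \'etale algebras
are self-dual \cite[Remark~3.4]{DMNO}. If $\C=\mathrm{Vec}$, then $G$ is trivial and
no localization is greater than $\C$, so every block is retained.
\end{proof}

\begin{remark}
The idea of comparing a general product with $\B_{A_k}\bt_\B\B_{A_\ell}$ comes from
\cite{CN}, where the comparison is made between localized convolutions. In the
unitary setting, Huston--Burnell--Jones--Penneys \cite[Section~III]{HBJP} factor a
domain wall into two condensation walls and an invertible wall, and they index the
summands of a composite wall by the minimal idempotents of an algebra
$\Hom(A_k,A_\ell)$. This indexing corresponds to the case $X=Y=\be$ of
Lemma~\ref{lem:hom}. That lemma is also closely related to the computation of the
centers of a tensor product of Frobenius algebras in \cite[Section~3]{FFRS}.

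Kong and Zheng \cite[Theorem~3.1.7]{KZ} describe the entire category of bimodule
functors of a relative tensor product. Proposition~\ref{prop:middle} can be viewed
as a small part of that description, one which follows directly by restricting
bimodule morphisms. What we add is the observation that this part already determines
the multiplication in every stratum. None of the results mentioned in this remark is
used above.
\end{remark}

\end{document}
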